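\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb,bm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\del}{\partial}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The Zero-Diffusion Limit for Multicomponent Flows]{A Short Proof of the Zero-Diffusion Limit for Multicomponent Compressible Flows with Heat Conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the two theorems of Georgiadis and Tzavaras on the convergence of non-isothermal multicomponent flows with mass diffusion to heat-conducting and to adiabatic Euler flows. The entropy is treated as one more density, with the temperature as its chemical potential, and the relative entropy computation then reduces to that for a barotropic gas. The argument also covers mixtures of ideal gases in which the partial densities of the diffusive solutions approach zero. Finally, an example shows that the limit at fixed heat conductivity requires a condition on the conductivity. The condition used here includes the case treated by the original proof.
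\end{abstract}


\maketitle

\section{Introduction}

Most fluids of practical interest, from combustion gases to electrolytes, are mixtures whose components drift relative to one another. When the friction between the components is strong the drift is slow, and one would like to neglect it. To justify this, one has to compare solutions of two different continuum theories. We refer to \cite{Gio,BD} for the modeling of mixtures.

The theory considered here is a Type-I model: every component has its own density $\rho_i$, $i=1,\dots,n$, and the mixture has one barycentric velocity $v$ and one temperature $\theta$. On the torus $\T^3=(\mathbb{R}/2\pi\mathbb{Z})^3$, and without external fields, the equations are
\begin{align}
\del_t\rho_i+\diver(\rho_iv)&=-\diver(\rho_iu_i), \label{mass}\\
\del_t(\rho v)+\diver(\rho v\otimes v)+\nabla p&=0, \label{mom}\\
\del_t\Big(\rho e+\frac12\rho|v|^2\Big)+\diver\Big(\Big(\rho e+\frac12\rho|v|^2+p\Big)v\Big)&=-\diver q, \label{energy}
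\end{align}
where $\rho=\sum_i\rho_i$ and $q=\sum_ih_iu_i-\kappa\nabla\theta$. The diffusional velocities $u_i$ solve the Maxwell-Stefan system
\begin{equation}\label{MS}
-\theta\sum_{j\ne i}b_{ij}\rho_i\rho_j(u_i-u_j)=\epsilon d_i,\qquad \sum_i\rho_iu_i=0,
\end{equation}
with driving forces
\begin{equation}\label{forces}
d_i=-\frac{\rho_i}{\rho}\nabla p+\rho_i\theta\nabla\frac{\mu_i}{\theta}-\theta h_i\nabla\frac1\theta .
\end{equation}
Here $\epsilon>0$ measures the mass diffusivity. The friction coefficients $b_{ij}$, the heat conductivity $\kappa$ and the partial enthalpies $h_i=\rho_ie_i+p_i$ are given functions of the state $\omega=(\rho_1,\dots,\rho_n,\theta)$. The chemical potentials, entropy, internal energy and pressure are obtained from the free energy $f=\rho\psi(\omega)$ through
\begin{equation}\label{const}
\mu_i=f_{\rho_i},\qquad \rho\eta=-f_\theta,\qquad \rho e=f+\theta\rho\eta,\qquad p=\sum_i\rho_i\mu_i-f .
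\end{equation}
We compare \eqref{mass}-\eqref{forces} with the system without mass diffusion, whose solutions carry a bar:
\begin{equation}\label{limit}
\begin{aligned}
\del_t\bar\rho_i+\diver(\bar\rho_i\bar v)&=0,\\
\del_t(\bar\rho\bar v)+\diver(\bar\rho\bar v\otimes\bar v)+\nabla\bar p&=0,\\
\del_t\Big(\bar\rho\bar e+\frac12\bar\rho|\bar v|^2\Big)+\diver\Big(\Big(\bar\rho\bar e+\frac12\bar\rho|\bar v|^2+\bar p\Big)\bar v\Big)&=\diver(\bar\kappa\nabla\bar\theta).
\end{aligned}
\end{equation}
It describes heat-conducting flows if $\bar\kappa=\kappa(\bar\omega)$, and adiabatic flows if $\bar\kappa=0$.

The convergence of classical solutions to these two limits is the subject of the two theorems of Georgiadis and Tzavaras \cite[Section 4]{GT}; see also the survey \cite{GJT}. Their proof uses the relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP}, in the form developed for hyperbolic-parabolic systems in \cite{CT}. It rests on the entropy identity of the model, on a coercivity estimate for the Maxwell-Stefan matrix from \cite{HJT}, and on an exact relative entropy identity whose derivation \cite[Appendix D]{GT} follows more than thirty labelled terms. That computation is adapted to Type-II models in \cite{GT2}. Relative energies have also been used for mixtures in the incompressible limit \cite{Dru} and at zero mean flow \cite{GJ}.

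Our objective is a proof in which this computation is not needed. We group the entropy with the densities, and the temperature with the chemical potentials:
\begin{equation}\label{zlambda}
z=(\rho\eta,\rho_1,\dots,\rho_n),\qquad \lambda=(\theta,\mu_1,\dots,\mu_n).
\end{equation}
The mixture then has the thermodynamics of a barotropic gas with vector density $z$. The transport terms are handled by two applications of the product rule, and their linear parts cancel by a single symmetry relation. Mass diffusion and heat conduction enter through one scalar product, which is estimated by an integration by parts and two completed squares. We do not derive the entropy identity of \eqref{mass}-\eqref{forces}, and we do not invert \eqref{MS}.

Several ingredients are known. The functional is that of \cite{GT}. For a single fluid it is the relative energy of Feireisl and Novotn\'y \cite{FN12}, who interpret it in \cite{FN21} as a Bregman distance in the variables density, momentum and entropy. The splitting that proves its coercivity in Lemma \ref{lem1}, and the distinction between near and far states in Section \ref{sec4}, also follow their work. Cancelling linear terms by the symmetry of a Hessian is the mechanism of \cite{Daf,DiP}, and the barotropic computation is standard, see e.g.\ \cite{GLT}. The friction identity in \eqref{friction} can be found in \cite{BD,GJT}, and the diffusive terms are absorbed by Young's inequality as in \cite{GT}. The simplification comes from carrying out the whole argument in the variables \eqref{zlambda}.

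One hypothesis needs attention. For the heat-conducting limit, the statement in \cite{GT} asks only that $0\le\kappa(\omega)\le M$, while the proof sets $\kappa=\bar\kappa$. For a general state-dependent conductivity that statement is false, as we show by an example. We prove it under a condition that includes the case $\kappa=\bar\kappa$ and all positive Lipschitz conductivities. The adiabatic limit is proved without any such condition.

The paper is organized as follows. Section \ref{sec2} lists the hypotheses and the thermodynamic relations. Section \ref{sec3} contains the two convergence theorems, and with it the proof is complete. Section \ref{sec4} extends the theorems to ideal gases, and Appendix \ref{appA} presents the example.

\section{Thermodynamic structure of the Type-I model}\label{sec2}

Fix $\delta,M>0$ and consider the set of states
\[
\cU=\{\omega:\ 0<\rho_i\le M,\ \ \delta\le\rho\le M,\ \ \delta\le\theta\le M\}.
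\]
In all that follows, $\cU$ may be replaced by any subset of the form (convex set of densities)$\,\times\,[\delta,M]$, such as the range $\rho_i\ge\delta$ also considered in \cite{GT}. We assume that, for some $\alpha,\beta>0$,
\begin{gather}
\psi\in C^3(\overline{\cU}),\qquad (f_{\rho_i\rho_j})>0\quad\text{and}\quad f_{\theta\theta}<0\quad\text{on }\overline{\cU}, \tag{A$_1$}\label{A1}\\
\sum_i\frac{|h_i-\rho_i\mu_i|^2}{\rho_i}\le\alpha(\rho e+1)\quad\text{on }\cU, \tag{A$_2$}\label{A2}\\
b_{ij}=b_{ji}\ge\beta\quad\text{and}\quad 0\le\kappa\le M\quad\text{on }\cU. \tag{A$_3$}\label{A3}
\end{gather}
Write $E=\rho e$. By \eqref{const}, the functions $E,p,z,\lambda$ belong to $C^2(\overline{\cU})$ and satisfy
\begin{equation}\label{gibbs}
E+p=\lambda\cdot z,\qquad dE=\lambda\cdot dz,\qquad dp=z\cdot d\lambda .
\end{equation}

The hypotheses above are those of \cite{GT}, where $\beta$ appears as $\min b_{ij}$ and convexity is stated as positivity of the Hessian of $E$ with respect to $z$. That Hessian is the quadratic form $d\lambda\cdot dz=\sum_{i,j}f_{\rho_i\rho_j}d\rho_i\,d\rho_j-f_{\theta\theta}\,d\theta^2$, so its positivity is the convexity condition in \eqref{A1}.

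For two states $\omega,\bar\omega\in\cU$ let
\begin{equation}\label{J}
J(\omega|\bar\omega)=E-\bar E-\bar\lambda\cdot(z-\bar z)=E-\bar\lambda\cdot z+\bar p ,
\end{equation}
and let $\del_a$ denote differentiation with respect to the component $\omega_a$ of $\omega$.

\begin{lemma}\label{lem1}
Under \eqref{A1} we have, uniformly for $\omega,\bar\omega\in\cU$,
\begin{gather}
C^{-1}|\omega-\bar\omega|^2\le J(\omega|\bar\omega)\le C|\omega-\bar\omega|^2, \label{coer}\\
p-\bar p=(\lambda-\bar\lambda)\cdot\bar z+O(|\omega-\bar\omega|^2), \label{tay1}\\
(z-\bar z)\cdot\del_a\lambda(\bar\omega)=(\lambda-\bar\lambda)\cdot\del_az(\bar\omega)+O(|\omega-\bar\omega|^2). \label{tay2}
\end{gather}
\end{lemma}

\begin{proof}
With $\bm\rho=(\rho_1,\dots,\rho_n)$,
\[
J=\Big[f(\bm\rho,\bar\theta)-f(\bar{\bm\rho},\bar\theta)-\sum_i\bar\mu_i(\rho_i-\bar\rho_i)\Big]
-\Big[f(\bm\rho,\bar\theta)-f(\bm\rho,\theta)-f_\theta(\bm\rho,\theta)(\bar\theta-\theta)\Big].
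\]
The brackets are Taylor remainders of $f$ along segments in $\cU$, the first in $\bm\rho$ and the second in $\theta$. Hence \eqref{A1} gives \eqref{coer}.

In \eqref{tay1} and \eqref{tay2}, the two expressions being compared are $C^2$ functions of $\omega$ that vanish at $\bar\omega$. Since $\cU$ is convex, it suffices to check that their first derivatives agree at $\bar\omega$. For \eqref{tay1} this is $dp=z\cdot d\lambda$. For \eqref{tay2}, differentiating $\del_bE=\lambda\cdot\del_bz$ shows that $\del_bz\cdot\del_a\lambda=\del_a\del_bE-\lambda\cdot\del_a\del_bz$ is symmetric in $a$ and $b$.
\end{proof}

We call $U=(\rho_1,\dots,\rho_n,v,\theta)$ a classical solution if $U\in C^1(\T^3\times[0,T])$ and the fluxes $\rho_iu_i$ and $q$ are continuous together with their first spatial derivatives. Introduce the operators
\[
Dg=\del_tg+v\cdot\nabla g,\qquad \cL g=\del_tg+\diver(gv)=Dg+g\diver v,
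\]
which obey the product rule $\cL(g\phi)=\phi\,\cL g+g\,D\phi$. By \eqref{gibbs},
\begin{equation}\label{LE}
\cL E+p\diver v=\lambda\cdot\cL z .
\end{equation}
Summing \eqref{mass} over $i$ gives $\cL\rho=0$. Thus \eqref{mom} reads $\rho Dv=-\nabla p$, and $\cL(\frac12\rho|v|^2)=-v\cdot\nabla p$. Subtracting the last identity from \eqref{energy} and using \eqref{LE}, we write the system as
\begin{equation}\label{sys}
\cL\rho_i=-\diver(\rho_iu_i),\qquad \rho Dv=-\nabla p,\qquad \lambda\cdot\cL z=-\diver q .
\end{equation}
In the same way, with $\bar D$ and $\bar\cL$ built from $\bar v$, a classical solution of \eqref{limit} satisfies
\begin{equation}\label{sysbar}
\bar\cL\bar\rho_i=0,\qquad \bar\rho\bar D\bar v=-\nabla\bar p,\qquad \bar\theta\,\bar\cL(\bar\rho\bar\eta)=\diver(\bar\kappa\nabla\bar\theta).
\end{equation}

\section{The limit of vanishing diffusion}\label{sec3}

Throughout this section \eqref{A1}-\eqref{A3} hold, and $U$ and $\bar U$ are classical solutions on $\T^3\times[0,T]$ of \eqref{mass}-\eqref{forces} and of \eqref{limit}, with $\omega,\bar\omega\in\cU$. No bound on $v$ is assumed. Constants may depend on $n,\delta,M,\alpha,\beta,\psi,T$ and the $C^1$ norm of $\bar U$. They do not depend on $\epsilon$, $\kappa$ or $U$.

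The relative entropy of \cite{GT} is
\[
I=I(U|\bar U)=\frac12\rho|w|^2+J(\omega|\bar\omega),\qquad w=v-\bar v .
\]
By \eqref{coer} and $\rho\ge\delta$, we have $|w|^2+|\omega-\bar\omega|^2\le CI$. We treat the transport terms first.

\begin{lemma}\label{lem2}
There is a function $R$ with $|R|\le CI$ such that
\begin{equation}\label{relen}
\del_tI+\diver\big(Iv+(p-\bar p)w\big)=(\lambda-\bar\lambda)\cdot(\cL z-\bar\cL\bar z)-R .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\cL$ to $J=E-\bar\lambda\cdot z+\bar p$, using \eqref{LE} and $D\bar p=\bar z\cdot D\bar\lambda$. Apply it also to $\frac12\rho|w|^2$, using $\cL\rho=0$ and the two momentum equations. This gives
\begin{align*}
\cL J&=(\lambda-\bar\lambda)\cdot\cL z-(z-\bar z)\cdot D\bar\lambda-(p-\bar p)\diver v,\\
\cL\big(\tfrac12\rho|w|^2\big)&=-w\cdot\nabla(p-\bar p)-w\cdot(\rho D\bar v-\bar\rho\bar D\bar v).
\end{align*}
Since $D=\bar D+w\cdot\nabla$, the sum of these identities is \eqref{relen} with
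\begin{equation}\label{R}
\begin{aligned}
R={}&w\cdot\big(\rho(w\cdot\nabla)\bar v+(\rho-\bar\rho)\bar D\bar v\big)+(z-\bar z)\cdot(w\cdot\nabla)\bar\lambda\\
&+(z-\bar z)\cdot\bar D\bar\lambda+(p-\bar p)\diver\bar v-(\lambda-\bar\lambda)\cdot\bar\cL\bar z .
\end{aligned}
\end{equation}
The first line is $O(|w|^2+|w||\omega-\bar\omega|)$. For the second, recall that $\bar\cL\bar z=\bar D\bar z+\bar z\diver\bar v$. Multiply \eqref{tay2} by $\bar D\bar\omega_a$, sum over $a$, and add \eqref{tay1} multiplied by $\diver\bar v$. The result says that the second line is $O(|\omega-\bar\omega|^2)$.
\end{proof}

The scalar product in \eqref{relen} contains all the diffusive effects.

\begin{lemma}\label{lem3}
Suppose that $(\kappa-\bar\kappa)^2\le\kappa\,\Gamma$ for a bounded measurable function $\Gamma(x,t)\ge0$. Then
\[
\int_{\T^3}(\lambda-\bar\lambda)\cdot(\cL z-\bar\cL\bar z)\,dx\le C\epsilon+C\int_{\T^3}\big(|\theta-\bar\theta|^2+\Gamma\big)\,dx .
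\]
\end{lemma}

\begin{proof}
Let $r=\bar\theta/\theta$, so that $\lambda-\bar\lambda=(1-r)\lambda+(0,r\mu_1-\bar\mu_1,\dots,r\mu_n-\bar\mu_n)$. By \eqref{sys} and \eqref{sysbar}, the integrand on the left equals
\[
(r-1)\diver q-\sum_i(r\mu_i-\bar\mu_i)\diver(\rho_iu_i)-\Big(\frac1r-1\Big)\diver(\bar\kappa\nabla\bar\theta).
\]
An integration by parts turns its integral into $\int_{\T^3}(\mathcal M+\mathcal H)\,dx$, where
\[
\mathcal M=\sum_iu_i\cdot\big(\rho_i\nabla(r\mu_i-\bar\mu_i)-h_i\nabla r\big),\qquad
\mathcal H=\kappa\nabla\theta\cdot\nabla r+\bar\kappa\nabla\bar\theta\cdot\nabla\frac1r .
\]

Consider $\mathcal M$. The product rule, \eqref{forces} and $\sum_i\rho_iu_i=0$ give
\[
\mathcal M=r\sum_iu_i\cdot d_i-\sum_iu_i\cdot a_i,\qquad a_i=\rho_i\nabla\bar\mu_i+\frac{h_i-\rho_i\mu_i}{\theta}\nabla\bar\theta ,
\]
and $\sum_i|a_i|^2/\rho_i\le C$ by \eqref{A2}. By \eqref{MS} and \eqref{A3},
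\begin{equation}\label{friction}
-\epsilon r\sum_iu_i\cdot d_i=\bar\theta\sum_{i<j}b_{ij}\rho_i\rho_j|u_i-u_j|^2\ge\beta\delta^2\sum_i\rho_i|u_i|^2 ,
\end{equation}
where we used Lagrange's identity $\sum_{i<j}\rho_i\rho_j|u_i-u_j|^2=\rho\sum_i\rho_i|u_i|^2-|\sum_i\rho_iu_i|^2$. Completing the square in each $u_i$, we obtain
\[
\mathcal M\le\frac{\epsilon}{4\beta\delta^2}\sum_i\frac{|a_i|^2}{\rho_i}\le C\epsilon .
\]

In $\mathcal H$ we substitute $\theta=\bar\theta/r$ and find
\[
r^2\mathcal H=-\kappa\bar\theta|\nabla r|^2+(r\kappa-\bar\kappa)\nabla\bar\theta\cdot\nabla r .
\]
Where $\kappa=0$, the hypothesis forces $\bar\kappa=0$, so $\mathcal H=0$. Elsewhere we complete the square in $\nabla r$ and write $r\kappa-\bar\kappa=(r-1)\kappa+(\kappa-\bar\kappa)$:
\[
\mathcal H\le\frac{(r\kappa-\bar\kappa)^2}{4\kappa\bar\theta r^2}|\nabla\bar\theta|^2\le C\big(\kappa(r-1)^2+\Gamma\big)\le C\big(|\theta-\bar\theta|^2+\Gamma\big). \qedhere
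\]
\end{proof}

Integrating \eqref{relen} over $\T^3$ and using Lemma \ref{lem3}, we arrive at
\begin{equation}\label{master}
\frac{d}{dt}\int_{\T^3}I\,dx\le C\int_{\T^3}I\,dx+C\epsilon+C\int_{\T^3}\Gamma\,dx .
\end{equation}
The two convergence theorems correspond to two choices of $\Gamma$. We begin with the heat-conducting limit.

\begin{theorem}\label{thm1}
Assume \eqref{A1}-\eqref{A3}. Let $\bar U$ be a classical solution of \eqref{limit} with $\bar\kappa=\kappa(\bar\omega)$, and let $U^\epsilon$ be classical solutions of \eqref{mass}-\eqref{forces}, all defined on $\T^3\times[0,T]$ with states in $\cU$. Suppose that $\kappa=\bar\kappa$ along these solutions or, more generally, that
\begin{equation}\label{K}
(\kappa-\bar\kappa)^2\le K\kappa\,|\omega^\epsilon-\bar\omega|^2 \tag{K}
\end{equation}
for a constant $K$ independent of $\epsilon$. Then there is a constant $C$, depending also on $K$ but not on $\epsilon$, such that
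\begin{equation}\label{est1}
\sup_{0\le t\le T}\int_{\T^3}I(U^\epsilon|\bar U)\,dx\le C\int_{\T^3}I(U^\epsilon_0|\bar U_0)\,dx+C\epsilon .
\end{equation}
In particular, the left-hand side tends to zero as $\epsilon\to0$ whenever the initial relative entropy does.
\end{theorem}

\begin{proof}
Take $\Gamma=K|\omega^\epsilon-\bar\omega|^2\le CI$ in \eqref{master} and apply Gr\"onwall's lemma.
\end{proof}

The adiabatic limit is obtained in the same way.

\begin{theorem}\label{thm2}
Assume \eqref{A1}-\eqref{A3}. Let $\bar U$ be a classical solution of \eqref{limit} with $\bar\kappa=0$, and let $U^{\epsilon,\kappa}$ be classical solutions of \eqref{mass}-\eqref{forces}, all defined on $\T^3\times[0,T]$ with states in $\cU$. Then there is a constant $C$, independent of $\epsilon$ and $\kappa$, such that
\[
\sup_{0\le t\le T}\int_{\T^3}I(U^{\epsilon,\kappa}|\bar U)\,dx\le C\int_{\T^3}I(U^{\epsilon,\kappa}_0|\bar U_0)\,dx+C\epsilon+C\|\kappa\|_\infty .
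\]
In particular, the left-hand side tends to zero as $\epsilon,\|\kappa\|_\infty\to0$ whenever the initial relative entropy does.
\end{theorem}

\begin{proof}
Take $\Gamma=\|\kappa\|_\infty$ in \eqref{master} and apply Gr\"onwall's lemma.
\end{proof}

We close with a comment on \eqref{K}. The proof in \cite{GT} takes $\kappa=\bar\kappa$ in the term called $I_7$ there, as is said explicitly in the proof of the second theorem of that paper. This is \eqref{K} with $K=0$, and it holds for every constant $\kappa\ge0$. Condition \eqref{K} also holds whenever $\kappa(\omega)$ is Lipschitz and bounded below by a positive constant on $\cU$. We do not claim that it is the weakest possible condition, but by Proposition \ref{prop} it cannot be omitted.

\section{Mixtures of ideal gases}\label{sec4}

For a mixture of ideal gases with constants $R_i,c_i>0$,
\begin{equation}\label{ideal}
f=\sum_i\big(R_i\theta\rho_i\log\rho_i-c_i\rho_i\theta\log\theta\big),\qquad h_i=(R_i+c_i)\rho_i\theta .
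\end{equation}
Here \eqref{A1} fails as $\rho_i\to0$. For this reason \cite[Sections 4, 5]{GT} restrict both solutions to the range $\rho_i,\bar\rho_i\ge\delta$. Formula \eqref{R} shows that no such restriction is needed on the diffusive solutions, if the constants may depend on $m=\min_{i,x,t}\bar\rho_i$. This number is positive by compactness and does not depend on $\epsilon$.

\begin{corollary}
For the model \eqref{ideal}, Theorems \ref{thm1} and \ref{thm2} hold on the whole of $\cU$ without assuming \eqref{A1} and \eqref{A2}, with constants that depend also on $m$.
\end{corollary}

\begin{proof}
The quantities $f_{\rho_i\rho_j}=\delta_{ij}R_i\theta/\rho_i$ and $-f_{\theta\theta}=\sum_ic_i\rho_i/\theta$ are uniformly positive on $\cU$, so the lower bound in \eqref{coer} persists. Moreover
\[
h_i-\rho_i\mu_i=\rho_i\theta\big(c_i(1+\log\theta)-R_i\log\rho_i\big),
\]
so \eqref{A2} holds. As $E$ and $\nabla\bar\mu_i$ are bounded, the proof of Lemma \ref{lem3} is unchanged.

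It remains to show that $|R|\le CI$. At points where all $\rho_i\ge m/2$, both states lie in $\cU\cap\{\min_i\rho_i\ge m/2\}$. On this set \eqref{A1} holds and the proof of Lemma \ref{lem2} applies. At all other points $|\omega-\bar\omega|\ge m/2$. The functions $z$ and $p$ are bounded on $\cU$, and the unbounded $\mu_i$ do not occur in \eqref{R}, because $(\lambda-\bar\lambda)\cdot\bar\cL\bar z=(\theta-\bar\theta)\bar\cL(\bar\rho\bar\eta)$ by \eqref{sysbar}. Hence $|R|\le C(1+|w|^2)\le CI$ at these points as well.
\end{proof}

\appendix

\section{Degenerate Heat Conductivity}\label{appA}

If the conductivity vanishes for some compositions of the mixture, thin layers of such a composition carry little relative entropy and yet stop the flow of heat. The following example makes this precise.

\begin{proposition}\label{prop}
Let $n=2$, $\delta=1$, $M=3$ and $T>0$. There are smooth constitutive functions satisfying \eqref{A1}-\eqref{A3}, a smooth solution $\bar U$ of \eqref{limit} with $\bar\kappa=\kappa(\bar\omega)$, and smooth solutions $U^\epsilon$ of \eqref{mass}-\eqref{forces} for all small $\epsilon$, with states in $\cU$, such that
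\[
\lim_{\epsilon\to0}\int_{\T^3}I(U_0^\epsilon|\bar U_0)\,dx=0
\qquad\text{and}\qquad
\liminf_{\epsilon\to0}\int_{\T^3}I(U^\epsilon|\bar U)(x,t)\,dx>0\quad\text{for }0<t\le T .
\]
\end{proposition}

\begin{proof}
Let $y=\rho_1/\rho$. Choose $\phi\in C^\infty([0,1])$ with $\phi''>0$, and with $y(1-y)\phi''(y)=1$ on $[\frac14,\frac34]$. Set
\[
f=\frac12\rho^2-\rho\theta\log\theta+\rho\theta\phi(y),\qquad e_i=e,\qquad p_i=\frac{\rho_i}{\rho}\,p,\qquad b_{12}=1 .
\]
Let $\kappa=\kappa(y)$ be smooth, with $0\le\kappa\le1$, $\kappa(\frac14)=1$ and $\kappa=0$ on $[\frac12,1]$. Then $p=\frac12\rho^2$, $\rho e=\frac12\rho^2+\rho\theta$, $h_i=\rho_i(\rho+\theta)$ and
\[
\mu_1=\rho-\theta\log\theta+\theta\big(\phi+(1-y)\phi'\big),\qquad \mu_2=\rho-\theta\log\theta+\theta\big(\phi-y\phi'\big).
\]
Since $f_{\theta\theta}=-\rho/\theta$ and
\[
\sum_{i,j}f_{\rho_i\rho_j}\xi_i\xi_j=(\xi_1+\xi_2)^2+\frac{\theta\phi''}{\rho}\big((1-y)\xi_1-y\xi_2\big)^2,
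\]
hypothesis \eqref{A1} holds. So do \eqref{A3} and, because $h_i-\rho_i\mu_i=O(\rho_i)$, \eqref{A2}.

We look for solutions with $\rho\equiv1$, $v\equiv0$ and $\frac14\le y\le\frac34$. For these, $p$ is constant and \eqref{forces} gives $d_1=-d_2=\theta\nabla y$. Hence \eqref{MS} is solved by $\rho_1u_1=-\rho_2u_2=-\epsilon\nabla y$, and $\sum_ih_iu_i=0$. The system reduces to
\begin{equation}\label{reduced}
\del_ty=\epsilon\Delta y,\qquad \del_t\theta=\diver\big(\kappa(y)\nabla\theta\big),
\end{equation}
and \eqref{limit} reduces to \eqref{reduced} with $\epsilon=0$. As the limit solution we take $\bar y=\frac14$ and $\bar\theta=2+e^{-t}\sin x_1$.

By mollifying step functions, choose smooth $\theta_k:\T^3\to[1,3]$ that converge uniformly to $2+\sin x_1$, such that the measure of $S_k=\operatorname{supp}\nabla\theta_k$ tends to zero. Next choose smooth $y_k:\T^3\to[\frac14,\frac34]$ with $y_k=\frac34$ on $S_k$ and $y_k\to\frac14$ in $L^2$. Finally, choose $\epsilon_k\downarrow0$ with $\epsilon_kT\|\Delta y_k\|_\infty\le\frac14$. For $\epsilon_{k+1}<\epsilon\le\epsilon_k$ define
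\[
y^\epsilon=e^{\epsilon t\Delta}y_k,\qquad \theta^\epsilon=\theta_k .
\]
By the maximum principle, $\frac14\le y^\epsilon\le\frac34$ and $|y^\epsilon-y_k|\le\epsilon T\|\Delta y_k\|_\infty\le\frac14$. Thus $y^\epsilon\ge\frac12$ on $S_k\times[0,T]$. It follows that $\kappa(y^\epsilon)\nabla\theta^\epsilon\equiv0$, so $(y^\epsilon,\theta^\epsilon)$ solves \eqref{reduced}.

By the upper bound in \eqref{coer}, the initial relative entropy tends to zero. By the lower bound, at time $t>0$,
\[
C\int_{\T^3}I(U^\epsilon|\bar U)\,dx\ge\int_{\T^3}|\theta_k-\bar\theta|^2dx\longrightarrow(1-e^{-t})^2\int_{\T^3}\sin^2x_1\,dx>0 . \qedhere
\]
\end{proof}

\end{document}
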